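\documentclass[onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,cite}
\newenvironment{proof}{\begin{IEEEproof}}{\end{IEEEproof}}
\newcommand*{\QEDA}{\hfill\ensuremath{\blacksquare}}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\cR{\mathcal{R}}
\def\cB{\mathcal{B}}
\def\cG{\mathcal{G}}
\def\cC{\mathcal{C}}
\DeclareMathOperator{\out}{out}

\begin{document}
\sloppy

\title{Bounded Multiplicity Suffices for Uncoded \\ Cloud and Cache-Aided Interference Management}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Edge Nodes (ENs) of a fog-aided network can cooperate on a packet only if several of them hold it. This paper asks how large this multiplicity $m$ must be when caches and fronthaul links carry only uncoded packets. In a fully connected network with $K$ single-antenna ENs and $K$ users, one-shot linear precoding needs $m$ close to $K$ in order to approach one degree of freedom (DoF) per user. For fixed $m$ and growing $K$, the best published alignment schemes give only $1/2$ DoF per user. We show that a multiplicity independent of the network size is enough. For any numbers of ENs, antennas and users, the standard uncoded placement attains a Normalized Delivery Time (NDT) within a factor $1+3/\sqrt m$ of the NDT of full cooperation. Three copies of each packet already give $5/9$ DoF per user in the limit. The result holds for fading channels, with linear precoding over symbol extensions, and for almost every static channel. Together with a converse, it yields a threshold for large networks with as many users as antennas. Under both serial and pipelined delivery, the NDT tends to one if and only if the number of copies supplied by caches and fronthaul tends to infinity, however slowly. The exact rate of convergence, which lies between $1/m$ and $1/\sqrt m$, is left open.
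\end{abstract}

\section{Introduction}
In a Fog-Radio Access Network (F-RAN), the ENs obtain contents from their own caches and, over fronthaul links, from a cloud processor. These resources make a requested packet available at the edge. They can also place it at several ENs, which may then transmit it jointly. Zhang and Simeone \cite{ZS} studied the case in which both resources carry uncoded packets. They showed that latency is governed by the \emph{multiplicity} $m$, that is, by the number of ENs holding each packet. With one-shot linear precoding and $n_T$ antennas per EN, at most $mn_T$ users are served at a time. The multiplicity must therefore grow in proportion to the number of users.

Is this cost due to one-shot precoding, or is it inherent in uncoded storage? Consider $K$ single-antenna ENs and $K$ users. Interference alignment gives about $K/2$ DoF with $m=1$ \cite{CJ09}. The remaining half has so far required a multiplicity linear in $K$. The best published sum DoF that we know of for large networks is $K^2/(2K-m)$ \cite{GENE}, and it equals $K/2+O(1)$ for every fixed $m$. There is a natural reason for this. A packet held by $m$ ENs can be nulled at only $m-1$ users, so it interferes with nearly the whole network.

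In this work we show that the cost is not inherent. A sum DoF of $K/(1+3/\sqrt m)$ is achievable for every $K$. Each packet still interferes with nearly every user, but all the interference seen by a user is confined to a small fraction of its signal space.

\textbf{Related Work:}
Maddah-Ali and Niesen \cite{MN15} introduced cache-aided interference channels and combined zero-forcing (ZF) with alignment for three ENs and three users. They identified the algebraic dependence among the effective channel gains as the obstacle to treating larger networks. One-shot schemes for general networks appear in \cite{NMA,ZS}, and alignment schemes in \cite{HND,XTL,GENE}. With the standard placement of \cite{MN15,NMA}, delivery takes place over the \emph{cooperative X-network} of \cite{XTL,GENE}, in which every set of $m$ ENs has a message for every user. For this network, the scheme of \cite{XTL} is optimal at $m=K-1$, while for fixed $m$ the bounds of \cite{GENE} leave the limiting per-user DoF between $1/2$ and about $1-1/(em)$. For the F-RAN, Sengupta, Tandon and Simeone \cite{STS} characterized the minimum NDT within a factor of two, allowing coded caches and quantized signals on the fronthaul.

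A related question arises in coordinated multi-point transmission \cite{AEV}, where each whole message is given to $m$ transmitters. El Gamal, Annapureddy and Veeravalli \cite{EAV} proved that the limiting per-user DoF is $1/2$ for $m\le2$, and for every $m$ under local cooperation. They asked whether it can exceed $1/2$ for some $m\ge3$. Our results give a positive answer, starting at $m=3$, when a message may be split into parts with different transmit sets. They do not settle the question for unsplit messages.

The construction borrows several ideas. Signaling along monomials of the channel gains comes from \cite{CJ08,MGMK}. Recovering the coefficients of the monomials and reusing them with other variables is the idea behind aligned network diagonalization \cite{SA}. Varying the direct links against fixed cross links recalls ergodic alignment \cite{NGJV}, and cancellation along a chain at the cost of one dimension recalls aligned neutralization \cite{GJWJC}. Our groups are modeled on the multicast groups of coded caching \cite{MN14}, and we color them by modular sums as in \cite{GS}. The new steps are to permute the roles of the users from block to block, so that a single user observes a whole group, and then to use Reed--Solomon codes on the groups to keep every correction signal at the same $m$ ENs.

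\textbf{Main contributions:}
\begin{itemize}
\item For edge-only delivery with the standard placement, we achieve an NDT within a factor $1+3/\sqrt m$ of full cooperation, for all numbers of ENs, antennas and users (Proposition~\ref{pro:edge}).
\item For the F-RAN with uncoded fronthaul transfer, we bound the ratio to the full-cooperation NDT in terms of one parameter $\nu$, the number of copies that caches and fronthaul can supply. The ratio tends to one as $\nu\to\infty$, uniformly in the network size. For large networks with as many users as antennas, the condition $\nu\to\infty$ is also necessary (Proposition~\ref{pro:min}).
\item We prove that the same threshold holds under pipelined delivery (Proposition~\ref{pro:pipe}).
\end{itemize}
Section~\ref{sec:model} gives the model. Section~\ref{sec:edge} presents the delivery scheme, which is the core of the paper. Sections~\ref{sec:fran} and~\ref{sec:pipe} treat serial and pipelined fronthaul-edge transmission, and Section~\ref{sec:con} lists open problems.

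\textbf{Notation:}
We write $[K]=\{1,\dots,K\}$ and $(x)^+=\max\{x,0\}$. For a multiset $A$, the set of its distinct elements is $\bar A$. The multisets $A+j$ and $A-j$ are obtained by adding and removing one copy of $j$. Logarithms are to base two.

\section{System Model and Performance Metric}\label{sec:model}
We keep the uncoded caching and fronthauling of \cite{ZS}, and remove the restriction to one-shot delivery.

\subsection{System Model}
There are $K_T$ ENs with $n_T$ antennas each, $K_R$ single-antenna users, and $N\ge K_R$ independent uniform files $W_1,\dots,W_N$ of $L$ bits. At time $t$ the users receive
\begin{align}
\boldsymbol y(t)=H(t)\boldsymbol x(t)+\boldsymbol z(t),\qquad H(t)\in\C^{K_R\times n_TK_T},
\end{align}
where the noise samples are i.i.d.\ $\mathcal{CN}(0,1)$. Each EN controls $n_T$ entries of $\boldsymbol x(t)$, and its power, averaged over time, files and fading, is at most $P$. All nodes know $H(t)$ at time $t$. Every result holds in both of the following models.
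\begin{itemize}
\item \emph{Fading:} the gains are i.i.d.\ across links and time, with a bounded density and finite moments of all orders. Rayleigh fading is an example.
\item \emph{Static:} $H(t)=H$ for all $t$. Statements then hold for Lebesgue-almost every $H$.
\end{itemize}

Before demands and channels are known, each EN stores at most $\mu L$ of the bits of each file. User $k$ then requests file $W_{d_k}$. During $T_F$ symbols, the cloud sends each EN at most $T_FC_F$ bits of the requested files, where $C_F=r\log P$. The positions of these bits may depend on the demands, and on $H$ in the static model. Finally, the ENs transmit for $T_E$ symbols. The signal of an EN may be any function of the bits it holds, the demands and the known channel gains.

\subsection{Performance Metric: NDT}
As in \cite{STS}, a pair $(\delta_F,\delta_E)$ is achievable if for every $P$ there are policies whose worst-case error probability vanishes as $L\to\infty$, with
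\begin{align}
\limsup_{P\to\infty}\limsup_{L\to\infty}\frac{T_F\log P}{L}\le\delta_F,\qquad
\limsup_{P\to\infty}\limsup_{L\to\infty}\frac{T_E\log P}{L}\le\delta_E .
\end{align}
We also call limits of such pairs achievable. The minimum NDT $\delta^*(\mu,r)$ is the infimum of $\delta_F+\delta_E$. The sum DoF on the edge channel is $K_R/\delta_E$. Throughout, we set
\begin{align}\label{eq:K}
K=\min\{n_TK_T,K_R\},\qquad \delta_0=\frac{K_R}{K},\qquad m_{max}=\Big\lceil\frac{K}{n_T}\Big\rceil .
\end{align}
Pooling all antennas gives a point-to-point channel of rank $K$. Hence $\delta_E\ge\delta_0$ for every policy, including policies with coded caches and arbitrary fronthaul messages. We refer to $\delta_0$ as the \emph{full-cooperation NDT}.

\section{Achievable NDT for Edge-only Caching}\label{sec:edge}
The \emph{standard placement} with multiplicity $m\in[K_T]$ splits each file $W_d$ into equal parts $W_{d,\tau}$, indexed by the $m$-subsets $\tau\subseteq[K_T]$. Part $W_{d,\tau}$ is stored at the ENs in $\tau$. This uses the cache size $\mu=m/K_T$.

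\subsection{Achievable NDT}
Define
\begin{align}\label{eq:eta}
\theta=\frac{K+m-1}{Km},\qquad
\eta(m,n)=\frac{n}{n+1}\Big(1-\frac{(n-1)\theta}{2}\Big),\qquad
\eta(m)=\max_{n\ge1}\eta(m,n),
\end{align}
where $n$ is an integer. Let $\delta_E(m)=\delta_0/\eta(m)$ for $m<m_{max}$, and $\delta_E(m)=\delta_0$ for $m\ge m_{max}$.

\begin{proposition}\label{pro:edge}
For all $K_T$, $K_R$, $n_T$ and $m\in[K_T]$, the standard placement achieves the edge NDT $\delta_E(m)$ without fronthaul transmission. In particular,
\begin{align}\label{eq:main}
\delta_0\le\delta^*\Big(\frac m{K_T},0\Big)\le\delta_E(m)\le\delta_0\Big(1+\frac3{\sqrt m}\Big).
\end{align}
In the fading model, this is achieved by linear precoding over symbol extensions.
\end{proposition}
\begin{proof}
See Section~\ref{sec:proof}.
\end{proof}

\begin{remark}
Let $K_T=K_R=K$ and $n_T=1$. With $m=3$ and $n=2$, the sum DoF is at least $(5K-2)/9$. This exceeds the value $K^2/(2K-3)$ of \cite{GENE} for all $K\ge19$. Table~\ref{tab} lists the limits as $K\to\infty$. For the same networks, the one-shot NDT is at least $1/\mu=K/m$ \cite[Prop.~4]{ZS}.
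\end{remark}

\begin{table}[t]
\centering
\caption{Per-user DoF of the standard placement for $K_T=K_R\to\infty$, $n_T=1$ and fixed $m$ (bounds rounded outward).}
\label{tab}
\begin{tabular}{l|ccccc}
Multiplicity $m$ & 3 & 5 & 10 & 20 & 100\\ \hline
One-shot precoding \cite{NMA,ZS} & 0&0&0&0&0\\
ZF and alignment \cite{HND,XTL,GENE} & 0.5&0.5&0.5&0.5&0.5\\
Proposition~\ref{pro:edge} & 0.555&0.600&0.680&0.750&0.872\\
Upper bound \cite[Thm.~2]{GENE} & 0.871&0.925&0.963&0.982&0.997
\end{tabular}
\end{table}

\subsection{Examples}\label{sec:ex}
Consider $K$ antennas and $K$ users. The antennas send polynomials in the channel gains, and each user recovers the \emph{coefficients} of the polynomial that it receives. We use this in two ways.

First, the names of the variables are ours to choose. We design the signals for a formal $K\times K$ matrix $\xi=(\xi_{ji})$ of indeterminates. In each transmission block, we decide afresh which user plays the role of row $j$ of $\xi$. A user can then combine coefficients that it obtained as different rows in different blocks.

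Second, we write
\begin{align}\label{eq:split}
\xi=sI+g,\qquad s=\xi_{11}.
\end{align}
Here $g_{11}=0$, while $s$ and the other $K^2-1$ entries of $g$ are independent indeterminates. Multiplication by $s$ acts as a clean link from antenna $j$ to row $j$. The matrix $g$ causes leakage into all rows, and the leakage appears one power of $s$ lower.

\emph{Example 1}. Let $m=2$. There is one block for each $p\in[K]$, and row $j$ of block $p$ is played by user $p+j \pmod K$. Thus the same user observes row $j$ of block $p$ and row $p$ of block $j$.

Suppose that antennas 1 and 2 know a symbol $u$, and that antenna 1 sends $su$ in block 2. Row 1 of that block receives $s^2u$, from which $u$ is read off. Every row $j$ of the block also receives the leakage $s\,g_{j1}u$. In row 2, antenna 2 cancels it by sending $-g_{21}u$. For $j>2$, antenna $j$ does not know $u$ and cannot cancel it. Instead, antenna 2 \emph{duplicates} the leakage by sending $g_{j1}u$ in block $j$. User $2+j$ now sees the same term $s\,g_{j1}u$ twice, and removes it by taking the difference. The corrections leak in turn, but only into the terms of degree zero in $s$, which are discarded.

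Each pair of observations thus has two clean dimensions at $s^2$, one at $s^1$ and none at $s^0$. The efficiency is $3/6$.

\emph{Example 2}. For $m=3$, the observations form triples rather than pairs. Copying the leakage into the other two members of a triple still costs one dimension. For large $K$ the efficiency becomes $(3+2+0)/9=5/9$. For larger $m$, it pays to use more powers of $s$ and to correct the corrections. After $a$ rounds, a group of $m$ observations has at most $a$ members whose antennas do not know the symbol. Polynomial interpolation absorbs their leakage at the cost of $a$ dimensions. With $n+1$ powers of $s$, the total loss is about $1/n+n/(2m)$, which is $\sqrt{2/m}$ for $n\approx\sqrt{2m}$.

\subsection{Proof of Proposition~\ref{pro:edge}}\label{sec:proof}

\subsubsection{Reduction to a square network}
Select $K$ users, and $K$ antennas located at $m_{max}$ ENs. Suppose that a scheme for this subnetwork delivers streams of equal rate with sum DoF $d$, and that each stream is used by at most $m$ ENs. Assign to each stream an $m$-subset $\tau$ containing those ENs. Now run the scheme once for each of the $K_T!\,K_R!$ relabelings of ENs and users. The relabelings act transitively on the pairs $(k,\tau)$, so all pairs receive the same number of streams. These streams carry disjoint pieces of $W_{d_k,\tau}$, and the edge NDT is $K_R/d$.

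If $m\ge m_{max}$, ZF gives $d=K$. We therefore assume $m<m_{max}\le K$ and fix $n\ge1$. It remains to approach $d=K\eta(m,n)$ in the $K\times K$ subnetwork, with each stream used by at most $m$ antennas.

\subsubsection{Polynomial codes}
Let $\cR=\Q[g]$, with $g$ as in \eqref{eq:split}, so that $\Q[\xi]=\cR[s]$. Let $\cR_D$ be the space of elements of $\cR$ of total degree at most $D$.

A \emph{polynomial code} consists of a finite set $\cB$ of blocks, a permutation $\pi_S$ of $[K]$ for each $S\in\cB$, and finitely many streams. Each stream $\sigma$ has an intended user and polynomials $X^S_{\sigma,i}\in\cR[s]$, for $S\in\cB$ and $i\in[K]$. For data symbols $(u_\sigma)$, put
\begin{align}
X_i^S=\sum_\sigma u_\sigma X^S_{\sigma,i},\qquad Y_j^S=\sum_{i=1}^K\xi_{ji}X_i^S .
\end{align}
The code is \emph{valid with length} $T$ if two conditions hold for all data symbols:
\begin{itemize}
\item[(a)] all $Y_j^S$ lie in the span of a fixed set of $T$ monomials in $(s,g)$ that includes the constant $1$;
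\item[(b)] each $u_\sigma$ is a fixed linear function of the coefficients of those $Y^S_j$ for which $\pi_S(j)$ is the intended user of $\sigma$.
\end{itemize}

\begin{lemma}\label{lem:phy}
Given a valid code of length $T$, all its streams can be delivered simultaneously, each with $1/(|\cB|T)$ DoF. Antenna $i$ needs the message of stream $\sigma$ only if $X^S_{\sigma,i}\ne0$ for some $S$. In the fading model the scheme is linear.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:phy}.
\end{proof}

\subsubsection{Blocks and groups}
Let $\cB$ be the set of multisets of size $m-1$ on $[K]$. Let $\cG$ be the set of multisets of size $m$, which we call \emph{groups}. For $A\in\cG$, let $c(A)\in[K]$ be the sum of its elements modulo $K$, counted with multiplicity. We choose
\begin{align}
\pi_S(j)=c(S+j).
\end{align}
For each $S$ this is a cyclic shift of $[K]$, and hence a permutation.

An \emph{array} $x$ assigns an element $x_j(S)\in\cR$ to each pair $(j,S)\in[K]\times\cB$. The map $(j,S)\mapsto(j,S+j)$ is a bijection from these pairs onto the pairs $(j,A)$ with $A\in\cG$ and $j\in\bar A$. An array is thus equivalently described by the vectors
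\begin{align}
x[A]=\big(x_j(A-j)\big)_{j\in\bar A},\qquad A\in\cG .
\end{align}
Since $\pi_{A-j}(j)=c(A)$, \emph{all positions of group $A$ are observed by the single user $c(A)$}. The bijection and a count of multisets give
\begin{align}\label{eq:count}
\sum_{A\in\cG}|\bar A|=K|\cB|,\qquad
\frac{|\cG|}{|\cB|}=\frac{\binom{K+m-1}{m}}{\binom{K+m-2}{m-1}}=\frac{K+m-1}{m}=K\theta .
\end{align}

The matrix $g$ acts on arrays within each block, as $(gx)_j(S)=\sum_i g_{ji}x_i(S)$. Given arrays $x^0,\dots,x^{n-1}$, we transmit
\begin{align}\label{eq:X}
X_i^S=\sum_{a=0}^{n-1}s^{\,n-1-a}\,x_i^a(S).
\end{align}
With $x^{-1}=x^n=0$, the decomposition \eqref{eq:split} yields
\begin{align}\label{eq:Y}
Y_j^S=\sum_{a=0}^{n}s^{\,n-a}\,y^a_j(S),\qquad y^a=x^a+g\,x^{a-1}.
\end{align}
We call $a$ the \emph{level}. Level $n$ will be discarded. At level $a<n$, the interference in group $A$ will be confined to the Reed--Solomon code
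\begin{align}
\cC_a(A)=\Big\{\big(\varphi(j)\big)_{j\in\bar A}:\ \varphi\in\cR[\lambda],\ \deg_\lambda\varphi<a\Big\},
\end{align}
where the indices $j$ are evaluated as distinct rational numbers and $\cC_0(A)=\{0\}$.

\subsubsection{Precoding one stream}
The next lemma is the key step.

\begin{lemma}\label{lem:key}
Let $A_0\in\cG$ and $0\le\ell\le n-1$, and let $w$ be a vector indexed by $\bar A_0$ with entries in $\cR_D$. There are arrays $x^0,\dots,x^{n-1}$ with entries in $\cR_{D+n-1}$ such that
\begin{itemize}
\item[(i)] $x^a_i(S)=0$ for all $a$ and $S$ whenever $i\notin\bar A_0$;
\item[(ii)] $y^\ell[A_0]=w$, and $y^a[A]\in\cC_a(A)$ for all $(a,A)\ne(\ell,A_0)$ with $0\le a\le n-1$.
\end{itemize}
\end{lemma}
\begin{proof}
For a multiset $A$, let $\out(A)$ be the number of its elements that are not in $\bar A_0$, counted with multiplicity. Set $x^a=0$ for $a<\ell$. Set $x^\ell[A_0]=w$, and $x^\ell[A]=0$ for $A\neq A_0$. Then (i) and (ii) hold up to level $\ell$. We construct the other levels in order, maintaining for $a\ge\ell$ that the entries of $x^a$ lie in $\cR_{D+a-\ell}$ and that
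\begin{align}\label{eq:inv}
x^a[A]=0\quad\text{whenever}\quad\out(A)>a-\ell .
\end{align}
Both properties hold for $a=\ell$.

Suppose that $x^a$ has been constructed, with $\ell\le a\le n-2$, and let $v=gx^a$. If $v_j(S)\ne0$, then $x_i^a(S)\ne0$ for some $i$. By \eqref{eq:inv}, we then have $\out(S)\le\out(S+i)\le a-\ell$, and so $\out(S+j)\le a+1-\ell$. Hence $v[A]=0$ for every group with $\out(A)>a+1-\ell$. For these groups we set $x^{a+1}[A]=0$, which gives $y^{a+1}[A]=0$ and preserves \eqref{eq:inv}.

For any other group $A$, the set $O=\bar A\setminus\bar A_0$ satisfies $|O|\le a+1-\ell\le a+1$. Let $\varphi$ be the Lagrange polynomial of degree less than $|O|$ with $\varphi(j)=v_j(A-j)$ for all $j\in O$, and take $\varphi=0$ if $O$ is empty. Define
\begin{align}
x^{a+1}[A]=\big(\varphi(j)\big)_{j\in\bar A}-v[A].
\end{align}
This vector vanishes on $O$, which is (i). By \eqref{eq:Y}, we have $y^{a+1}[A]=(\varphi(j))_{j\in\bar A}\in\cC_{a+1}(A)$, which is (ii). The new entries are rational linear combinations of entries of $v$, so they lie in $\cR_{D+a+1-\ell}$. Different groups occupy disjoint positions, so these definitions do not conflict.
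\end{proof}

\subsubsection{The code and its rate}
For $A\in\cG$ and $0\le a\le n-1$, let $\Gamma_a(A)$ be a rational parity-check matrix of $\cC_a(A)$ with $(|\bar A|-a)^+$ linearly independent rows. For each row index $q$, choose a rational vector $w_{A,a,q}$ such that $\Gamma_a(A)w_{A,a,q}$ is the unit vector $e_q$.

Fix $D$. We create one stream $\sigma=(A,a,q,\psi)$ for every such triple $(A,a,q)$ and every monomial $\psi\in\cR_D$. Its intended user is $c(A)$. Its polynomials are given by \eqref{eq:X}, using the arrays of Lemma~\ref{lem:key} for $A_0=A$, $\ell=a$ and $w=\psi\,w_{A,a,q}$. By (i), the stream is used only by the at most $m$ antennas in $\bar A$.

Now superimpose all streams, weighted by their data symbols. By \eqref{eq:Y}, each $Y^S_j$ has degree at most $n$ in $s$ and at most $D+n$ in $g$. Thus condition (a) holds with $T=(n+1)\dim\cR_{D+n}$. User $c(A)$ observes all entries of $y^a[A]$. By (ii), every stream with a different group or level contributes to this vector an element of $\cC_a(A)$. Therefore
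\begin{align}
\Gamma_a(A)\,y^a[A]=\sum_{q,\psi}u_{(A,a,q,\psi)}\,\psi\,e_q .
\end{align}
The coefficient of $\psi$ in the $q$th entry is the symbol $u_{(A,a,q,\psi)}$, so condition (b) holds.

By \eqref{eq:count}, the number of streams is
\begin{align}
\dim\cR_D\sum_{A\in\cG}\sum_{a=0}^{n-1}(|\bar A|-a)^+\ \ge\ \dim\cR_D\cdot K|\cB|\Big(n-\frac{n(n-1)\theta}2\Big).
\end{align}
Lemma~\ref{lem:phy} then gives a sum DoF of at least $K\eta(m,n)\dim\cR_D/\dim\cR_{D+n}$. Since $\dim\cR_D=\binom{D+K^2-1}{K^2-1}$, this tends to $K\eta(m,n)$ as $D\to\infty$. Hence $\delta_E(m)$ is achievable.

It remains to prove the last inequality in \eqref{eq:main}. As $m\le K$, we have $\theta\le2/m$. Take $n=\lfloor\sqrt m\rfloor$ and put $\beta=n(n-1)\theta/2$, so that $\beta\le(n-1)/n$. Then $\eta(m,n)=(n-\beta)/(n+1)$, and
\begin{align}
\frac1{\eta(m,n)}-1=\frac{1+\beta}{n-\beta}\le\frac{2n-1}{n^2-n+1}\le\frac3{n+1}<\frac3{\sqrt m}.
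\end{align}
The second inequality is equivalent to $(n-2)^2\ge0$. \QEDA

\section{Normalized Delivery Time Analysis on F-RAN}\label{sec:fran}
We now allow any cache size and fronthaul rate. Define
\begin{align}\label{eq:nu}
\rho=\frac{K_Tr}{K},\qquad \nu=\mu K_T+\rho .
\end{align}
The caches hold $\mu K_T$ copies of the library. In a normalized time $\delta_0$, the fronthaul can deliver $\rho$ further copies of the requested files. Thus $\nu$ is the total number of copies available on that time scale.

\subsection{Upper Bound on the Minimum NDT}
\begin{proposition}\label{pro:upper}
For every integer $m\ge1$, the pair
\begin{align}\label{eq:pair}
\delta_F=\delta_0\,\frac{(m-\mu K_T)^+}{\rho},\qquad \delta_E=\delta_0\Big(1+\frac3{\sqrt m}\Big)
\end{align}
is achievable. For $\rho=0$, we require $m\le\mu K_T$ and set $\delta_F=0$.
\end{proposition}
\begin{proof}
Let $m\le K_T$, and split the files as in the standard placement. The ENs in $\tau$ cache a fraction $\min\{1,\mu K_T/m\}$ of each part $W_{d,\tau}$. If the file is requested, they receive the rest of that part on the fronthaul. Each EN belongs to a fraction $m/K_T$ of the sets $\tau$. It therefore stores at most $\mu L$ bits per file and receives at most $K_RL(m-\mu K_T)^+/K_T$ bits, which gives $\delta_F$. Proposition~\ref{pro:edge} then gives $\delta_E$. If $m>K_T$, we use the multiplicity $K_T\ge m_{max}$ instead. It needs no more fronthaul time and has edge NDT $\delta_0$.
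\end{proof}

\subsection{Lower Bound on the Minimum NDT}
The following bound adapts the cut-set arguments of \cite{STS,GENE} to multi-antenna ENs and uncoded fronthaul transfer.

\begin{proposition}\label{pro:lower}
Let $(\delta_F,\delta_E)$ be achievable, and let $\hat m\ge\mu K_T+\rho\,\delta_F/\delta_0$. For every $a\in[K_T]$ with $b=an_T\le K_R$,
\begin{align}\label{eq:lb}
\delta_E\ge1+\frac{K_R-b}{b}\Big(1-\frac{(K_T-a)\hat m}{K_T}\Big).
\end{align}
In particular, if $K_R=n_TK_T$ and $1\le\hat m\le K_T/2$, then
\begin{align}\label{eq:lb2}
\delta_E\ge1+\frac3{16\,\hat m}.
\end{align}
\end{proposition}
\begin{proof}
See Appendix~\ref{app:lower}.
\end{proof}

\subsection{Minimum NDT}
We call a network \emph{balanced} if $K_R=n_TK_T$. Then $\delta_0=1$, and there are neither spare antennas nor spare users.

\begin{proposition}\label{pro:min}
For every F-RAN with $\nu\ge1$,
\begin{align}\label{eq:serial}
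1\le\frac{\delta^*(\mu,r)}{\delta_0}\le1+6\,\nu^{-1/3}.
\end{align}
For a balanced F-RAN with $\nu_+=\max\{\nu,1\}\le K_T/4$,
\begin{align}\label{eq:serial2}
\delta^*(\mu,r)\ge1+\frac3{32\,\nu_+}.
\end{align}
Consequently, along any sequence of balanced F-RANs with $K_T\to\infty$, we have $\delta^*(\mu,r)\to1$ if and only if $\nu\to\infty$.
\end{proposition}
\begin{proof}
Apply Proposition~\ref{pro:upper} with $m=\lfloor\nu^{2/3}\rfloor$, which satisfies $\nu^{2/3}/2\le m\le\nu$. Either $\delta_F=0$, or
\begin{align}
\frac{\delta_F}{\delta_0}=\frac{m-\mu K_T}{\nu-\mu K_T}\le\frac m\nu\le\nu^{-1/3}.
\end{align}
Also $3/\sqrt m\le3\sqrt2\,\nu^{-1/3}$. As $1+3\sqrt2<6$, we obtain \eqref{eq:serial}.

For \eqref{eq:serial2}, it suffices to consider achievable pairs with $\delta_F\le2$. For these, \eqref{eq:lb2} applies with $\hat m=2\nu_+$.

The ``if'' part of the last claim follows from \eqref{eq:serial}. If $\nu$ does not tend to infinity, it is bounded along a subsequence, and \eqref{eq:serial2} keeps $\delta^*$ away from one on that subsequence.
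\end{proof}

\begin{remark}
The benchmark $\delta_0$ also bounds policies with coded caches and quantized fronthaul signals. Hence uncoded operation is asymptotically optimal among all policies as $\nu\to\infty$. The contrast with one-shot delivery is clearest in a balanced network without caches, where $\nu=r/n_T$. The one-shot NDT is then at least $2\sqrt{K_R/r}$ \cite[Prop.~4]{ZS}, which diverges with the network size. By \eqref{eq:serial}, the NDT is at most $1+6(n_T/r)^{1/3}$ for all network sizes when $r\ge n_T$.
\end{remark}

\section{Pipelined Fronthaul-Edge Transmission}\label{sec:pipe}
Under pipelined delivery \cite{STS,ZS}, the fronthaul and edge channels are active during the same interval, and an EN may use only the bits that have already reached it. The minimum NDT $\delta_P^*(\mu,r)$ is the infimum of the lengths of this interval, normalized as in Section~\ref{sec:model}.

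\begin{proposition}\label{pro:pipe}
For every F-RAN with $\nu\ge1$,
\begin{align}
1\le\frac{\delta_P^*(\mu,r)}{\delta_0}\le1+\frac3{\sqrt{\lfloor\nu\rfloor}} .
\end{align}
For a balanced F-RAN with $\nu_+\le K_T/4$, we have $\delta^*_P(\mu,r)\ge1+3/(32\nu_+)$. Consequently, along any sequence of balanced F-RANs with $K_T\to\infty$, we have $\delta_P^*(\mu,r)\to1$ if and only if $\nu\to\infty$.
\end{proposition}
\begin{proof}
We use the block-Markov conversion of \cite{STS,ZS}. Cut each file into $B$ pieces, and send each piece on the edge while the next one is sent on the fronthaul. A serial pair $(\delta_F,\delta_E)$ then gives the pipelined NDT $(1+1/B)\max\{\delta_F,\delta_E\}$. For $m=\lfloor\nu\rfloor$, the pair \eqref{eq:pair} has $\delta_F\le\delta_0$. Letting $B\to\infty$ proves the upper bound.

Conversely, a pipelined policy with NDT $\delta$ yields the serial pair $(\delta,\delta)$ when all fronthaul transmission is completed first. Hence $\delta\ge\delta_0$. In the balanced case with $\delta\le2$, inequality \eqref{eq:lb2} applies with $\hat m=2\nu_+$. The last claim follows as in Proposition~\ref{pro:min}.
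\end{proof}

\section{Conclusions}\label{sec:con}
We have shown that the multiplicity needed to approach full cooperation with uncoded packets depends on the target accuracy, and not on the size of the network. For any $\epsilon>0$, it suffices to hold each packet at $\lceil 9/\epsilon^2\rceil$ ENs, or at all ENs if there are fewer, in order to come within a factor $1+\epsilon$ of the full-cooperation NDT. The linear growth of the multiplicity found in \cite{ZS} is thus a property of one-shot delivery, rather than of uncoded caching and fronthauling.

Three questions remain. First, for balanced networks and $1\le m\le K_T/2$, we have proved only that
\begin{align}
\frac{3}{16\,m}\le\delta^*\Big(\frac{m}{K_T},0\Big)-1\le\frac{3}{\sqrt m},
\end{align}
and we do not know the correct exponent. Second, the scheme spreads the packets of each file over many different sets of ENs, so it does not apply to the unsplit messages of \cite{EAV}. Third, like other asymptotic alignment schemes, it needs exact channel knowledge and either very long symbol extensions or very high SNR. It would be useful to know how much of the gain survives when these resources are limited.

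\appendices
\section{Proof of Lemma~\ref{lem:phy}}\label{app:phy}
Let $H(t)$ denote the channel matrix of the $K\times K$ subnetwork. During block $S$, we substitute $\xi_{ji}=H_{\pi_S(j),i}(t)$, and antenna $i$ sends the value of $\gamma X_i^S$ for a scaling factor $\gamma$. User $\pi_S(j)$ then receives the value of $\gamma Y_j^S$ plus noise. The map from $H(t)$ to the variables $(s,g)$ is linear and invertible. Hence the $T$ monomials in condition (a) are linearly independent polynomial functions of $H(t)$.

\emph{Fading channels.} Each block lasts $T$ channel uses, and the data symbols are held fixed over all $|\cB|$ blocks. Consider the $T\times T$ matrix of the values of the monomials at the $T$ channel realizations of a block. By linear independence, its determinant is a nonzero polynomial in these realizations. The matrix is therefore invertible almost surely.

By inverting it in every block and applying condition (b), the intended user obtains $\gamma u_\sigma+z_\sigma$. Given the channel, $z_\sigma$ is Gaussian with an almost surely finite variance $N_\sigma$ that does not depend on $P$. We repeat the code many times, and let each stream carry an independent unit-power Gaussian codeword. Since all moments of the gains are finite, the power constraint is met with $\gamma^2=\kappa P$ for some constant $\kappa>0$. Stream $\sigma$ then supports $\E\log(1+\kappa P/N_\sigma)$ bits per repetition. By Fatou's lemma, this is at least $(1-o(1))\log P$. Each repetition takes $|\cB|T$ channel uses, as required.

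\emph{Static channels.} We follow the real alignment method of \cite{MGMK,MN15}, and use the following consequence of \cite[Thm.~1.1]{Kl}. Let $f_1,\dots,f_{T-1}$ be holomorphic on $\C^d$, with $1,f_1,\dots,f_{T-1}$ linearly independent over $\mathbb R$. Then, for almost every $h$ and every $v>(T-2)/2$, the inequality
\begin{align}
\Big|p+\sum_{i=1}^{T-1}q_if_i(h)\Big|\le\|q\|_\infty^{-v}
\end{align}
has only finitely many solutions with $p\in\Z$ and $q\in\Z^{T-1}\setminus\{0\}$. We apply this to our monomials, for each of the finitely many permutations $\pi_S$. In addition, almost every $H$ is not a zero of any nonzero integer polynomial. It follows that, for almost every $H$ and every $\epsilon>0$, there is $\kappa_1>0$ such that any nonzero integer combination of the monomials with coefficients bounded by $Q'$ has absolute value at least $\kappa_1Q'^{\,-(T-2)/2-\epsilon}$.

Each block now lasts one channel use. Multiplying by a common denominator, we may assume that all $X^S_{\sigma,i}$ have integer coefficients. Take
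\begin{align}
u_\sigma\in\{-Q,\dots,Q\},\qquad Q=\big\lfloor P^{1/(T+3\epsilon)}\big\rfloor,\qquad \gamma=\kappa_2\sqrt P/Q,
\end{align}
where $\kappa_2>0$ is small enough to meet the power constraint. The coefficients of each $Y_j^S$ are integers of size $O(Q)$. Distinct polynomials $Y^S_j$ therefore give noiseless outputs at distance at least
\begin{align}
\kappa_3\sqrt P\,Q^{-T/2-\epsilon}\ge\kappa_3P^{\epsilon/(2T+6\epsilon)}
\end{align}
for some $\kappa_3>0$ independent of $P$. This distance diverges. Nearest-point decoding thus recovers all the polynomials, and by (b) all the symbols, with an error probability that tends to zero as $P\to\infty$, uniformly in the data.

We repeat the code many times. The noise is independent across repetitions, so with high probability only a fraction $o(1)$ of the symbols of a stream is wrong. An outer Gilbert--Varshamov code of rate $1-o(1)$ for each stream corrects these errors. Each stream then carries $(1-o(1))\log P/(T+3\epsilon)$ bits per $|\cB|$ channel uses. Letting $\epsilon\to0$ completes the proof.

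In both models the streams are encoded separately, so an antenna needs only the messages of the streams that it transmits. \QEDA

\section{Proof of Proposition~\ref{pro:lower}}\label{app:lower}
Fix distinct demands. All information quantities are conditioned on the whole channel sequence and on the files that are not requested. The $O(\cdot)$ terms have constants independent of $P$ and $L$.

For a requested bit $\omega$, let $\tau(\omega)$ be the set of ENs that hold it after fronthaul transmission. The cache and fronthaul constraints imply that the average multiplicity satisfies
\begin{align}\label{eq:avg}
\bar m=\frac1{K_RL}\sum_\omega|\tau(\omega)|\le\mu K_T+\frac{K_TT_FC_F}{K_RL}.
\end{align}
The limit superior of the right-hand side, in $L$ and then in $P$, is at most $\mu K_T+K_Tr\delta_F/K_R\le\hat m$.

Choose a set $\mathcal I$ of $a$ ENs and a set $\mathcal J$ of $b=an_T$ users. Let $W_{\mathcal J}$ be the files of the users in $\mathcal J$. Among the bits of the other requested files, let $W'$ consist of those with $\tau(\omega)\subseteq\mathcal I$, and let $W''$ consist of the rest. Denote the number of bits in $W'$ by $|W'|$, the outputs of the users in $\mathcal J$ by $\boldsymbol Y_{\mathcal J}$, and entropy by $\mathsf H$. Fano's inequality for $W_{\mathcal J}$ and the power constraint give
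\begin{align}\label{eq:fano}
bL+|W'|&\le I(W_{\mathcal J},W';\boldsymbol Y_{\mathcal J}\mid W'')+\mathsf H(W'\mid\boldsymbol Y_{\mathcal J},W_{\mathcal J},W'')+o(L)\notag\\
&\le bT_E\log P+O(T_E)+\mathsf H(W'\mid\boldsymbol Y_{\mathcal J},W_{\mathcal J},W'')+o(L).
\end{align}

The pair $(W_{\mathcal J},W'')$ determines the inputs of all ENs outside $\mathcal I$. The $b\times b$ submatrix $H_{\mathcal J,\mathcal I}(t)$ is invertible almost surely. Let $\Phi(t)=H_{\mathcal J^c,\mathcal I}(t)H_{\mathcal J,\mathcal I}(t)^{-1}$. By subtracting the known inputs from $\boldsymbol y_{\mathcal J}(t)$, multiplying by $\Phi(t)$, and adding the contribution of the known inputs at $\mathcal J^c$, we can compute
\begin{align}
\boldsymbol y_{\mathcal J^c}(t)-\boldsymbol z_{\mathcal J^c}(t)+\Phi(t)\boldsymbol z_{\mathcal J}(t).
\end{align}
Since $W'$ can be decoded from $\boldsymbol Y_{\mathcal J^c}$, it follows that
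\begin{align}
\mathsf H(W'\mid\boldsymbol Y_{\mathcal J},W_{\mathcal J},W'')
&\le I(W';\boldsymbol Y_{\mathcal J^c}\mid\boldsymbol Y_{\mathcal J},W_{\mathcal J},W'')+o(L)\notag\\
&\le\sum_{t=1}^{T_E}\E\log\det\big(I+\Phi(t)\Phi(t)^\dagger\big)+o(L)=O(T_E)+o(L).\label{eq:rec}
\end{align}
In the static model the summand is a finite constant. In the fading model it is finite by Cramer's rule, because the gains have finite moments and $\E(-\log|\det H_{\mathcal J,\mathcal I}|)^+<\infty$. The latter bound follows by induction on $b$. Indeed, the determinant is affine in one entry, its slope is a minor of order $b-1$, and that entry has a bounded density.

We now average over uniformly random and independent $\mathcal I$ and $\mathcal J$. By the union bound, $\Pr[\tau\subseteq\mathcal I]\ge1-|\tau|(K_T-a)/K_T$ for every set $\tau$. Hence
\begin{align}\label{eq:W}
\E|W'|\ge(K_R-b)L\Big(1-\frac{(K_T-a)\bar m}{K_T}\Big).
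\end{align}
Combining \eqref{eq:avg}, \eqref{eq:fano}, \eqref{eq:rec} and \eqref{eq:W}, dividing by $bL$, and letting $L\to\infty$ and then $P\to\infty$ proves \eqref{eq:lb}.

For \eqref{eq:lb2}, take $K_T-a=\lfloor K_T/(2\hat m)\rfloor$, which lies between $1$ and $K_T/2$. Then $\alpha=(K_T-a)\hat m/K_T$ lies in $[1/4,1/2]$. Since $K_R=n_TK_T$, inequality \eqref{eq:lb} gives
\begin{align}
\delta_E-1\ge\frac{K_T-a}{a}(1-\alpha)\ge\frac{\alpha(1-\alpha)}{\hat m}\ge\frac3{16\,\hat m}.
\end{align}
\QEDA

\end{document}
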